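\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dz}{\partial_z}
\newcommand{\dbz}{\partial_{\bar z}}
\newcommand{\CT}{\mathcal T}
\newcommand{\En}{\mathcal E}
\newcommand{\US}{u_{\mathrm{st}}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The gradient estimate for gravity water waves]{A short proof of the optimal local gradient estimate for gravity water waves}
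\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stokes predicted in 1880 that a gravity wave has a corner of \(120^\circ\) at a stagnation point. The geometric proof of V\u{a}rv\u{a}ruc\u{a} and Weiss [\emph{Acta Math.} 206 (2011)] assumes a bound on the gradient of the stream function. Du, Yang, and Zhang [arXiv:2611.24046] recently showed that every variational solution satisfies \(|\nabla u|^2\le Cx_2^+\). They used a decay iteration and the approximation theorem of De~Philippis, Hirsch, and Nahon.

We give a short, self-contained proof of their estimate, with no iteration and no compactness argument. We multiply the Hopf differential by one explicit rational function and apply a maximum principle to the difference quotient of a potential. The same two tools show that near the stagnation level the estimate holds with \(C=1\), which is the hypothesis originally made by V\u{a}rv\u{a}ruc\u{a} and Weiss.
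\end{abstract}

\maketitle

\section{Introduction}

\subsection{The water wave problem and the Stokes conjecture}
A steady, irrotational, two-dimensional gravity wave is described by a stream function \(u\), positive in the fluid and zero in the air. Let \(x_2\) be the depth below the level at which Bernoulli's law forces the surface velocity to vanish. In suitable units,
\begin{equation}\label{eq:problem}
\Delta u=0\ \text{ in }\Omega\cap\{u>0\},\qquad
|\nabla u|^2=x_2\ \text{ on }\Omega\cap\partial\{u>0\},
\end{equation}
where the bounded domain \(\Omega\subset\R^2\) meets the line \(\{x_2=0\}\). The free boundary points on this line are the \emph{stagnation points}, and they form the set \(\mathcal S^u\). Stokes \cite{St80} predicted that near such a point the flow resembles
\[
\US(\rho,\theta)=\tfrac{\sqrt2}{3}\rho^{3/2}
\cos\tfrac32\bigl(\theta-\tfrac\pi2\bigr)\,
\chi_{\{\pi/6<\theta<5\pi/6\}},
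\]
written in polar coordinates. For symmetric monotone waves this was confirmed by Amick, Fraenkel, and Toland \cite{AFT82} and by Plotnikov \cite{P82}.

\subsection{The geometric approach and the gradient bound}
V\u{a}rv\u{a}ruc\u{a} and Weiss \cite{VW11} dispensed with symmetry and monotonicity. They used two notions of solution. In both, \(u\in W^{1,2}_{\loc}(\Omega)\cap C^0(\Omega)\) is nonnegative and vanishes for \(x_2\le0\). We write \(\chi=\chi_{\{u>0\}}\).

\begin{definition}
Such a function is a \emph{variational solution} of \eqref{eq:problem} if it is \(C^2\) in \(\{u>0\}\) and, for all \(\phi\in C_c^1(\Omega;\R^2)\),
\begin{equation}\label{eq:stationarity}
\int_\Omega\bigl[(|\nabla u|^2+x_2\chi)\diver\phi
-2\nabla u\,D\phi\,\nabla u+\chi\phi_2\bigr]\,dx=0 .
\end{equation}
\end{definition}

\begin{definition}
Let \(\Gamma=\Omega\cap\partial\{u>0\}\cap\{x_2>0\}\). A point of \(\Gamma\) belongs to \(\Gamma_{\rm reg}\) if, near that point, \(\Gamma\) is a \(C^{2,\alpha}\) curve with the fluid on exactly one side, \(u\) is \(C^1\) up to the curve, and \(|\nabla u|^2=x_2\) on it. We call \(u\) a \emph{weak solution} if it is harmonic in \(\{u>0\}\) and \(\mathcal H^1(\Gamma\setminus\Gamma_{\rm reg})=0\).
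\end{definition}

For \(x^0\in\mathcal S^u\), put \(u_r(x)=r^{-3/2}u(x^0+rx)\). Convergence of \(u_r\) will mean locally uniform and strong \(W^{1,2}_{\loc}(\R^2)\) convergence. As in \cite{DYZ26}, we say that \(\{u=0\}\) has \emph{locally finitely many components} if every stagnation point lies in an open set \(U\Subset\Omega\) for which \(U\cap\{u=0\}\) has finitely many components.

\begin{theorem}[{\cite[Theorems A and B]{VW11}}]\label{thm:VW}
Let \(u\) be a weak solution satisfying the strong Bernstein estimate
\begin{equation}\label{eq:bernstein}
|\nabla u|^2\le x_2\quad\text{in }\{u>0\}.
\end{equation}
Then \(\mathcal S^u\) is at most countable. If \(\{u=0\}\) has locally finitely many components, then \(\mathcal S^u\) is locally finite, \(u_r\to\US\) at each \(x^0\in\mathcal S^u\), and near \(x^0\) the free boundary consists of two \(C^1\) graphs with one-sided tangents at \(x^0\).
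\end{theorem}

A bound such as \eqref{eq:bernstein} provides the compactness of the family \(u_r\). Du, Yang, and Zhang \cite{DYZ26} discovered that, up to a constant factor, it follows from \eqref{eq:stationarity}. They built on De~Philippis, Hirsch, and Nahon \cite{DHN26}, who proved Lipschitz regularity for planar stationary solutions without gravity. Wang \cite{W26} has since adapted the same method to annular waves. Without gravity, Restrepo \cite{R26} treats H\"older continuous solutions in all dimensions by frequency and blow-up arguments. Our aim is a direct proof of the estimate of \cite{DYZ26}.

\section{Main results and ideas of the proof}

\subsection{Main results}
Throughout, \(C\) and \(c\) are positive absolute constants.

\begin{maintheorem}[Optimal local growth]\label{thm:growth}
Let \(u\) be a variational solution, let \(x^0=(x_1^0,0)\) and \(B_R(x^0)\Subset\Omega\), and put \(\En=R^{-3}\int_{B_R(x^0)}|\nabla u|^2\,dx\). Then
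\begin{equation}\label{eq:main}
|\nabla u(x)|^2\le C\Bigl(1+\frac{x_2^+}{R}\,\En\Bigr)x_2^+
\end{equation}
at every point of \(B_{R/2}(x^0)\cap\{u>0\}\), and hence almost everywhere in \(B_{R/2}(x^0)\).
\end{maintheorem}

\begin{remark}
Since \(x_2^+\le R\), this contains \cite[Theorem I]{DYZ26}, which is the bound \(|\nabla u|^2\le C(1+\En)x_2^+\) in \(B_{R/16}(x^0)\). In \eqref{eq:main} the coefficient of the linear term is independent of the energy. The linear rate cannot be improved, because \(|\nabla\US(0,x_2)|^2=x_2/2\) for \(x_2>0\).
\end{remark}

We also recover the application to the Stokes conjecture, \cite[Theorem II]{DYZ26}.

\begin{maintheorem}\label{thm:stokes}
Let \(u\) be a variational solution and let \(x^0\in\mathcal S^u\). Then \eqref{eq:bernstein} holds in a neighborhood of \(x^0\). Moreover:
\begin{enumerate}
\item[(i)] As \(r\to0^+\), the pair \((u_r,\chi_{\{u_r>0\}})\) converges either to \((\US,\chi_{\{\US>0\}})\) or to \((0,\chi_{\{x_2>0\}})\). The second entry converges in \(L^1_{\loc}(\R^2)\).
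\item[(ii)] Suppose that \(\{u=0\}\) has locally finitely many components and that \(\mathcal H^1(\Gamma\setminus\Gamma_{\rm reg})=0\). Then \(\mathcal S^u\) is locally finite and the first alternative holds. Near \(x^0\) the free boundary consists of two \(C^1\) graphs, which meet at \(x^0\) with slope \(-1/\sqrt3\) on the left and \(1/\sqrt3\) on the right.
\end{enumerate}
\end{maintheorem}

\begin{remark}
In \cite{DYZ26} the constant one in \eqref{eq:bernstein} is reached only asymptotically. The final steps of \cite{VW11} are therefore reworked there, and the two graphs are obtained when \(\Gamma=\Gamma_{\rm reg}\). With \eqref{eq:bernstein} itself available, we can use Theorem~\ref{thm:VW} as it stands.
\end{remark}

\subsection{Ideas of the proof}
Write \(z=x_1+ix_2\), \(\dz=\frac12(\partial_1-i\partial_2)\), and \(\dbz=\frac12(\partial_1+i\partial_2)\). Like \cite{DHN26,DYZ26}, we work with the Hopf differential \(\Phi=(2\dz u)^2\) and solve its equation by Cauchy transforms. The proof in \cite{DYZ26} continues with an \(L^2\) bound for \(\Phi\), a propagation of smallness inequality obtained by compactness, and a dyadic iteration. It then invokes \cite[Theorem~1]{DHN26}, whose proof needs a \(BMO\) estimate and an iterated density dichotomy. Two observations replace all of these steps.

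The first produces the factor \(x_2\). To estimate \(\Phi\) at a fluid point \(z_0\) with \(\im z_0=h\), we multiply it by
\[
w(z)=\frac{4h}{(z-\bar z_0)^2}.
\]
The pole does no harm, since it lies where \(\Phi\) vanishes. As \(|w(z_0)|=1/h\), it suffices to bound \(w\Phi\). Up to a bounded error, \(w\Phi=\dz G\), where \(G\) is bounded, is holomorphic in the fluid, and has bounded gradient in the air.

The second is that such a function \(G\) has bounded gradient in the fluid as well. Wherever the quotient \((G(z)-G(z_0))/(z-z_0)\) is large, it preserves orientation. It therefore obeys a maximum principle.

Both observations have precedents. Holomorphic weights are the classical device of Phragm\'en and Lindel\"of, and Wang \cite{W26} uses such weights to bound the gradient of classical solutions. The second observation is a form of an idea of Iwaniec, Kovalev, and Onninen \cite{IKO13}, who subtract solutions of large slope to obtain quasiregular maps and then use the topological degree. Apart from its constants, inequality \eqref{eq:max} below is a special case of their Lipschitz estimate. We prove it directly, by the standard truncation argument showing that maps with positive Jacobian are monotone; compare \cite{VG76}.

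Sections~\ref{sec:hopf}--\ref{sec:proof} contain the whole proof of Theorem~\ref{thm:growth}. Section~\ref{sec:stokes} is needed only for Theorem~\ref{thm:stokes}.

\section{The Hopf differential formulation}\label{sec:hopf}

The substitution \(u\mapsto R^{-3/2}u(x^0+R\,\cdot)\) preserves \eqref{eq:stationarity}, \(\En\), and \eqref{eq:main}. We may thus assume \(B_R(x^0)=B_1\). Set
\[
\Phi=(u_{x_1}-iu_{x_2})^2,\qquad E=B_1\cap\{x_2>0\}\cap\{u=0\}.
\]
Then \(|\Phi|=|\nabla u|^2\), \(\|\Phi\|_{L^1(B_1)}=\En\), and \(\Phi=0\) almost everywhere on \(\{u=0\}\). We begin by rederiving the equation of \cite[Lemma 3.1]{DYZ26}.

\begin{lemma}
In the sense of distributions in \(B_1\),
\begin{equation}\label{eq:hopf}
\dbz\Phi=x_2\dz\chi=-x_2\dz\chi_E .
\end{equation}
\end{lemma}

\begin{proof}
With \(\varphi=\phi_1+i\phi_2\), the integrand in \eqref{eq:stationarity} equals
\(2\re[\chi\,\dz(x_2\varphi)-\Phi\,\dbz\varphi]\).
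Testing with \(\varphi\) and \(i\varphi\) gives the first equality. The second holds because \(\chi+\chi_E=\chi_{\{x_2>0\}}\) and \(x_2\dz\chi_{\{x_2>0\}}=0\).
\end{proof}

Let \(\CT f=\frac1{\pi z}*f\) be the Cauchy transform. For compactly supported distributions, \(\dbz\CT f=\CT\dbz f=f\). If \(f\) is bounded and supported in \(\overline{B_1}\), then \(\CT f\) is continuous and \(|\CT f|\le2\|f\|_\infty\). In that case also \(\CT f\in W^{1,2}_{\loc}\), since \(\|\dz\CT f\|_2=\|f\|_2\) by Plancherel's theorem.

\begin{lemma}[Weighted potential]\label{lem:potential}
Let \(z_0\in B_{1/2}\), \(h=\im z_0>0\), and \(w(z)=4h(z-\bar z_0)^{-2}\). There are continuous functions \(G\in W^{1,2}_{\loc}(\C)\) and \(g:B_{3/4}\to\C\) such that, almost everywhere in \(B_{3/4}\),
\begin{equation}\label{eq:potential}
\dz G=w\Phi-g,\qquad|\dbz G|\le\chi_E,\qquad
|G|\le2,\qquad|g|\le C(1+h\En).
\end{equation}
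\end{lemma}

\begin{proof}
Fix \(\eta\in C_c^\infty(B_1;[0,1])\) with \(\eta=1\) on \(B_{7/8}\). Both \(\Phi\) and \(\chi_E\) vanish near the pole \(\bar z_0\). Hence \eqref{eq:hopf} and the product rule give, in \(\C\),
\[
\dbz(\eta w\Phi)=\dz a+b,\qquad
a=-x_2\eta w\chi_E,\qquad
b=\chi_E\,\dz(x_2\eta w)+w\Phi\,\dbz\eta .
\]
Put \(G=\CT a\) and \(g=\CT b\). Applying \(\CT\), we obtain \(\eta w\Phi=\dz G+g\).

For \(x_2\ge0\) we have \(|z-\bar z_0|\ge x_2+h\), and so
\[
x_2|w|\le1,\qquad x_2|w'|\le2|w| .
\]
The first inequality gives \(|\dbz G|=|a|\le\chi_E\). Thus \(G\) is continuous, belongs to \(W^{1,2}_{\loc}\), and satisfies \(|G|\le2\). The second gives \(|\dz(x_2\eta w)|\le C|w|\) on \(E\). In particular, \(b\) is integrable and is bounded in \(B_{7/8}\), so \(g\) is continuous in \(B_{3/4}\).

Let \(z\in B_{3/4}\). For \(\zeta\) in the support of \(\nabla\eta\) we have \(|\zeta-z|\ge1/8\) and \(|w(\zeta)|\le Ch\). Therefore
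\[
|g(z)|\le C\int_E\frac{h\,dA(\zeta)}{|\zeta-\bar z_0|^2\,|\zeta-z|}+Ch\En .
\]
On \(E\) we have \(|\zeta-\bar z_0|\ge h\), so the region \(|\zeta-z|<h\) contributes at most \(2\pi\) to the integral. Since \(s^{-2}t^{-1}\le s^{-3}+t^{-3}\), the rest contributes at most \(2h\int_{|\zeta|\ge h}|\zeta|^{-3}\,dA=4\pi\).
\end{proof}

\section{A maximum principle for difference quotients}\label{sec:max}

For a complex function \(G\), we write
\[
\|DG\|=|\dz G|+|\dbz G|,\qquad
q_\zeta(z)=\frac{G(z)-G(\zeta)}{z-\zeta}.
\]
If \(G\) is holomorphic near \(\zeta\), then so is \(q_\zeta\), with \(q_\zeta(\zeta)=G'(\zeta)\).

\begin{lemma}\label{lem:max}
Let \(D\) be a disk, \(F\subset D\) an open set, and \(M>0\). Suppose that \(G\in C(\overline D)\cap W^{1,2}(D)\) is holomorphic in \(F\) and that \(\|DG\|\le M\) almost everywhere in \(D\setminus F\). Let \(\zeta\in F\). Then every value \(t>M\) taken by \(\re q_\zeta\) in \(D\) is also taken on \(\partial D\). In particular,
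\begin{equation}\label{eq:max}
|G'(\zeta)|\le\max\Bigl\{M,\ \max_{\partial D}|q_\zeta|\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Write \(q=q_\zeta\), and let \(J=|\dz q|^2-|\dbz q|^2\) be its Jacobian. Differentiation gives
\[
(z-\zeta)\dz q=\dz G-q,\qquad(z-\zeta)\dbz q=\dbz G .
\]
Let \(k>M\). At almost every point of \(D\setminus F\) with \(|q|>k\),
\[
|\dz G-q|\ge k-M+|\dbz G|\ge\frac kM|\dbz G|,
\]
that is, \(|\dbz q|\le\frac Mk|\dz q|\). In \(F\) the last inequality is trivial. Consequently
\begin{equation}\label{eq:distortion}
|\nabla\re q|^2\le\|Dq\|^2\le KJ
\quad\text{a.e. on }\{|q|>k\},\qquad K=\frac{k+M}{k-M}.
\end{equation}
So far \(\zeta\) could be any point of \(D\). Since \(\zeta\in F\), we also have \(q\in C(\overline D)\cap W^{1,2}(D)\).

Suppose that \(\re q\) omits a value \(t>M\) on \(\partial D\). Choose \(\varepsilon>0\) such that \(k:=t-\varepsilon>M\) and \(|\re q-t|>\varepsilon\) on \(\partial D\). Put
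\[
f=\min\bigl\{\max\{\re q,\,t-\varepsilon\},\,t+\varepsilon\bigr\}.
\]
As \(\partial D\) is connected, \(f\) equals one of the constants \(t\pm\varepsilon\) near \(\partial D\). By \eqref{eq:distortion},
\[
\int_D|\nabla f|^2\le K\int_{\{|\re q-t|<\varepsilon\}}J
=K\int_D\det(\nabla f,\nabla\im q)=0 .
\]
For the last equality, approximate \(\im q\) in \(W^{1,2}\) by smooth functions and integrate by parts. Thus \(f\) is identically \(t+\varepsilon\) or identically \(t-\varepsilon\), and \(\re q\) omits \(t\) in \(D\).

To obtain \eqref{eq:max}, multiply \(G\) by a constant of modulus one so that \(G'(\zeta)\ge0\). If \(G'(\zeta)>M\), take \(t=G'(\zeta)\).
\end{proof}

\section{Proof of the gradient estimate}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let \(z_0\in B_{1/2}\cap\{u>0\}\), so that \(h=\im z_0>0\). Take \(w,G,g\) from Lemma~\ref{lem:potential}, and set
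\[
D=B_{1/4}(z_0)\subset B_{3/4},\qquad F=D\cap\{u>0\},\qquad M=1+\sup_D|g|.
\]
By \eqref{eq:potential}, \(G\) is holomorphic in \(F\). By continuity, \(G'=w\Phi-g\) at every point of \(F\). Almost everywhere in \(D\setminus F\) we have \(\Phi=0\), hence \(\|DG\|\le M\). Finally, \(|q_{z_0}|\le16\) on \(\partial D\), because \(|G|\le2\). Now \eqref{eq:max} gives
\[
\frac{|\nabla u(z_0)|^2}{h}=|w(z_0)\Phi(z_0)|
\le\max\{M,16\}+|g(z_0)|\le C(1+h\En).
\]
This is \eqref{eq:main} at \(z_0\). Since \(\nabla u=0\) almost everywhere on \(\{u=0\}\), the proof is complete.
\end{proof}

\section{The Stokes conjecture for variational solutions}\label{sec:stokes}

We first lower the constant to one. For a smooth interface this would follow from the maximum modulus principle, since \(|w\Phi|=x_2|w|\le1\) on \(\Gamma\). The next lemma substitutes for smoothness.

\begin{lemma}\label{lem:null}
Let \(D,F,G,M\) be as in Lemma~\ref{lem:max}, with \(G\) Lipschitz. Suppose that \(z_j\in F\), \(z_j\to p\in D\), and \(|G'(z_j)|\to m>M\). Then \(F\) has full measure in a neighborhood of \(p\).
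\end{lemma}

\begin{proof}
After translating, passing to a subsequence, and rotating \(G\), we have \(p=0\) and \(G'(z_j)\to m\). Let \(q=q_0\). On each small circle \(\partial B_r\) we have \(q_{z_j}\to q\) uniformly. Lemma~\ref{lem:max}, applied in \(B_r\), therefore gives \(\max_{\partial B_r}\re q\ge m\).

Fix \(k\in(M,m)\) and put \(f=(\re q-k)^+\). If \(L\) is the Lipschitz constant of \(G\), then \(|q|\le L\) and \(\|Dq\|\le2L/|z|\). By \eqref{eq:distortion} and Green's formula, every annulus \(A\subset D\) centered at \(0\) satisfies
\[
\int_A|\nabla f|^2\le K\int_{\partial A}f\,d(\im q)\le8\pi KL^2 .
\]
If \(f\) has a zero on \(\partial B_r\), then \(\int_{\partial B_r}|\nabla f|^2\ge(m-k)^2/(2\pi r)\). Since \(1/r\) is not integrable at \(0\), there is a small \(r\) with \(\re q>k\) on \(\partial B_r\).

Choose \(\delta<r/2\) such that \(\re q_\zeta>k\) on \(\partial B_r\) whenever \(|\zeta|<2\delta\). If also \(\zeta\in F\), Lemma~\ref{lem:max} shows that \(\re q_\zeta\) omits \(k\) in \(B_r\), and so exceeds \(k\) there. By continuity,
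\begin{equation}\label{eq:expand}
|G(z)-G(\zeta)|\ge k|z-\zeta|
\qquad(z\in B_r,\ \zeta\in\overline F\cap B_{2\delta}).
\end{equation}
Suppose that \(z\in B_\delta\setminus\overline F\). Since \(0\in\overline F\), a nearest point \(\zeta\in\overline F\) lies in \(B_{2\delta}\). But \(G\) is \(M\)-Lipschitz on \(B_{|z-\zeta|}(z)\), contrary to \eqref{eq:expand}. Hence \(B_\delta\subset\overline F\). Now \eqref{eq:expand} gives \(\|DG\|\ge k>M\) almost everywhere in \(B_\delta\), so \(|B_\delta\setminus F|=0\).
\end{proof}

\begin{proposition}[Strong Bernstein estimate]\label{prop:bernstein}
In the setting of Theorem~\ref{thm:growth}, the estimate \eqref{eq:bernstein} holds in the disk of radius \(cR/(1+\En)\) about \(x^0\).
\end{proposition}

\begin{proof}
Normalize as in Section~\ref{sec:hopf}, and let \(F=B_{1/2}\cap\{u>0\}\). By Theorem~\ref{thm:growth}, \(|\Phi|\le C_0x_2\) in \(F\), where \(C_0=C(1+\En)\ge1\). Fix \(z_0\in F\) with \(|z_0|<1/(16C_0)\), and take \(h,w,G,g\) from Lemma~\ref{lem:potential}. Then \(m:=\sup_F|w\Phi|\le C_0\), so \(G\) is Lipschitz in \(B_{1/2}\). It suffices to prove \(m\le1\).

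Suppose that \(m>1\). At a point of \(F\) where \(|w\Phi|>1\) we have \(|z-\bar z_0|^2<4C_0hx_2\). This forces \(x_2>h/(4C_0)\) and \(|z-\bar z_0|<4C_0h<1/4\). Hence the limits of sequences \(z_j\in F\) with \(|w\Phi|(z_j)\to m\) form a nonempty compact set \(P\subset B_{1/2}\cap\{x_2>0\}\).

Let \(p\in P\) and \(\widetilde G(z)=G(z)+g(p)z\), so that \(\dz\widetilde G=w\Phi+g(p)-g\). Since \(g\) is continuous, \(\|D\widetilde G\|\le(1+m)/2\) at almost every point outside \(F\) near \(p\). Moreover, \(|\widetilde G'(z_j)|\to m\) along a sequence \(z_j\to p\) in \(F\). By Lemma~\ref{lem:null}, \(\chi=1\) almost everywhere near \(p\). By \eqref{eq:hopf}, \(w\Phi\) then extends holomorphically from \(F\) to a disk about \(p\) in which \(F\) is dense. Its modulus attains the maximum \(m\) at \(p\), and is therefore constant. Thus \(P\) is open as well as compact, which is impossible.
\end{proof}

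From now on \(x^0=0\in\mathcal S^u\), and \(B\) is a disk about \(0\) in which \eqref{eq:bernstein} holds. In the fluid, \eqref{eq:hopf} reads \(\dz u\,\Delta u=0\). Near a point with \(\Delta u\ne0\), the function \(u\) would thus be constant, which is absurd. So \(u\) is harmonic in \(\{u>0\}\).

\begin{proof}[Proof of Theorem~\ref{thm:stokes}\textup{(i)}]
This part follows known arguments: the exclusion of cusps by Du, Pu, and Yang \cite{DPY26}, and the classification of blow-ups in \cite{VW11}.

Let \(\xi\ge0\) be Lipschitz with compact support in \(B\), and let \(\varphi\in C_c^1(B\cap\{x_2>0\};\C)\) satisfy \(\sqrt{x_2}\,|\varphi|\le\xi\). Put \(\gamma=\min\{1,(u/\varepsilon-1)^+\}\). In the fluid, \(\Phi\) is holomorphic and \(u\) is harmonic. Together with \eqref{eq:bernstein}, this gives
\[
2\Bigl|\int\gamma\,\Phi\,\dbz\varphi\Bigr|
\le\int|\varphi||\nabla u|^2|\nabla\gamma|
\le\int\xi\,\nabla u\cdot\nabla\gamma
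=-\int\gamma\,\nabla u\cdot\nabla\xi .
\]
Let \(\varepsilon\to0\), use \eqref{eq:hopf} and \eqref{eq:bernstein}, and take the supremum over \(\varphi\). We obtain
\begin{equation}\label{eq:perimeter}
\int_{\{x_2>0\}}\xi\sqrt{x_2}\,d|D\chi|
\le\int_{\{u>0\}}\sqrt{x_2}\,|\nabla\xi|\,dx .
\end{equation}

By \cite[Theorem 1.3]{CR13}, every \(f\in C_c^1(\{x_2>0\})\) satisfies
\[
\Bigl(\int\sqrt{x_2}\,|f|^{5/3}\Bigr)^{3/5}\le C\int\sqrt{x_2}\,|\nabla f| .
\]
This extends to \(f=\xi\chi\) by mollification, after a cutoff at \(x_2=\varepsilon\) that costs \(O(\sqrt\varepsilon)\). Let \(\xi\) decrease to the indicator of \(\overline{B_r}\) and use \eqref{eq:perimeter}. The function \(V(r)=\int_{B_r\cap\{u>0\}}\sqrt{x_2}\) then satisfies \(V^{3/5}\le CV'\) almost everywhere. Since \(V>0\), it follows that \(V(r)\ge cr^{5/2}\).

By \cite[Lemma 4.1]{VW11}, for a variational solution with \(|\nabla u|^2\le Cx_2^+\), every sequence \(r\to0^+\) has a subsequence along which \(u_r\) converges to a \(3/2\)-homogeneous function \(u_0\). The bound \eqref{eq:perimeter} is scale invariant, so we may also assume that \(\chi_{\{u_r>0\}}\) converges in \(L^1_{\loc}\) to an indicator \(\chi_0\). The bound on \(V\) gives \(\chi_0\not\equiv0\). Where \(u_0>0\), the function \(u_0\) is harmonic and \(\chi_0=1\). The Hopf differential of \(u_0\) satisfies \(\dbz\Phi_0=x_2\dz\chi_0\). In particular, if \(u_0=0\), then \(\chi_0=\chi_{\{x_2>0\}}\).

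Otherwise \(u_0=\kappa\rho^{3/2}\cos\frac32(\theta-\theta_0)\) on a sector of opening \(2\pi/3\), with \(\kappa>0\). It vanishes elsewhere, since two such sectors do not fit in a half plane. On the outer side of each boundary ray, \(\chi_0\) is a constant \(\sigma\in\{0,1\}\). The jump of the equation across that ray gives \(\frac94\kappa^2\rho=(1-\sigma)x_2\). Hence \(\sigma=0\) and \(\sin\theta=\frac94\kappa^2\) on both rays. This means that \(u_0=\US\) and \(\chi_0=\chi_{\{\US>0\}}\).

Finally, \(\int_{B_1}x_2\chi_{\{u_r>0\}}\) is continuous in \(r\), and its only possible limit points are \(2/3\) and \(1/\sqrt3\). It therefore converges, and its limit selects one alternative for the whole family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stokes}\textup{(ii)}]
Now \(u\) is a weak solution satisfying \eqref{eq:bernstein} in \(B\). To apply Theorem~\ref{thm:VW} there, we need only check that the hypothesis on \(Z=\{u=0\}\) survives restriction to \(B\). Let \(U\ni0\) be given by that hypothesis, and let \(Z_0\) be the component of \(U\cap Z\) containing \(0\). Shrink \(B\) so that \(\overline B\subset U\) and \(\overline B\cap Z\subsetneq Z_0\).

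The set \(\mathcal S^u\cap B\) is countable by Theorem~\ref{thm:VW}. By \eqref{eq:perimeter} and \(\mathcal H^1(\Gamma\setminus\Gamma_{\rm reg})=0\), the set \(\Gamma\) has locally finite length in \(B\cap\{x_2>0\}\). Hence, for \(y\in B\cap Z\), almost every small circle \(\partial B_t(y)\) avoids \(\mathcal S^u\) and meets the free boundary in finitely many points. For such \(t\), the set \(Z\cap\partial B_t(y)\) has finitely many components.

Every component of the compact set \(Z\cap\overline{B_t(y)}\) meets the circle, for otherwise \(Z_0\) would have a nonempty proper subset that is open and closed. So \(Z\cap\overline{B_t(y)}\) has finitely many components. Thus every point of \(B\cap Z\) has arbitrarily small connected neighborhoods in \(Z\), and \(B\cap Z\) is locally connected.

Theorem~\ref{thm:VW} now applies in \(B\). It gives local finiteness of \(\mathcal S^u\), the Stokes limit, and the two graphs. Their slopes at \(0\) are determined by the convergence of the phases in~(i).
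\end{proof}

\end{document}
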